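\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\bf On the central limit theorem for survival curves\\ over the whole time axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Kaplan--Meier estimator, and its counterpart in the Cox model, satisfy a functional
central limit theorem on every interval that ends before the right endpoint of the
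observations. We determine exactly when the theorem holds up to that endpoint. The answer
is an integral test that compares the expected size of the risk set with the square of the
survival function. A second form of the test characterises uniform consistency at rate
$n^{-1/2}$; when it fails, no estimator attains this rate locally uniformly. The censoring
may depend on the covariates, which need not be bounded. Without covariates, the test is
strictly weaker than the sufficient condition of Gill and Ying. We also construct
confidence bands that are valid on the whole axis whenever the limit theorem holds.
\end{abstract}

\section{Introduction}

A survival curve estimated from right censored data is least reliable in its right tail,
where few subjects are still under observation. The classical limit theory avoids this
region. Let $F=1-S$ be the distribution function of the lifetime, let $\bar G(t)$ be the
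probability that the censoring time is at least $t$, and let $\tau$ be the right endpoint
of the observed times. \citet{BC74} proved that the estimator of \citet{KM58} is
asymptotically Gaussian as a process on $[0,\sigma]$, for each $\sigma<\tau$. For the
regression model of \citet{Cox72} and the estimator of \citet{Bre72}, the corresponding
results are due to \citet{Tsi81} and \citet{AG82}. The confidence bands of \citet{LFW94}
are restricted to such intervals as well.

Extending the theory to $[0,\tau)$ is an old problem. Without covariates, \citet{Gill83}
obtained weak convergence of the process stopped at the largest observation under the
condition
\begin{align}\label{eq:GY}
\int_0^\tau \frac{dF}{\bar G}<\infty ,
\end{align}
and \citet{Ying89} showed that the stopping is not needed. \citet{CL97} found necessary and
sufficient conditions for uniform convergence at the rates $n^{-p}$ with $p<1/2$, which
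leaves out the rate of the central limit theorem. Related work includes the Gaussian
approximations of \citet{Cs96}, valid up to intermediate order statistics, and the theorems
of \citet{EK92} on weighted processes. To our knowledge, (\ref{eq:GY}) is still the
standard condition for weak convergence on the whole axis and no necessary and sufficient
condition is available. In the Cox model we know of no general result that allows the
expected risk set to vanish. How much censoring can the central limit theorem for a
survival curve tolerate?

This paper answers the question for both models. For instance, if $F$ is continuous and
$S(\tau)=0$, then the Kaplan--Meier process converges on $[0,\tau)$ if and only if
\begin{align}\label{eq:KMtest}
\int_0^\tau \exp\Big(-\eps\,\frac{\bar G}{S}\Big)\frac{dF}{S}<\infty
\qquad\text{for every }\eps>0 .
\end{align}
Our results are the following.
\begin{enumerate}[(i)]
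\item We give a necessary and sufficient condition for weak convergence on $[0,\tau)$ of
the estimated survival curve at any covariate value, and another one for uniform
$n^{1/2}$-consistency (Theorem \ref{th:main}).
\item We show that the second condition belongs to the estimation problem and not only to
these estimators: without it, no estimator is locally uniformly $n^{1/2}$-consistent
(Proposition \ref{prop:lower}).
\item We show that a band of constant width, calibrated by simulating the estimated limit
process, has the right asymptotic coverage on all of $[0,\tau)$ under the first condition
(Proposition \ref{prop:band}).
\end{enumerate}

The form of (\ref{eq:KMtest}) is familiar from the theorem of \citet{Chi64} and
\citet{OR74} on weighted empirical processes, and from the study of diffusions with
vanishing noise \citep{CW89}. The main task is to show that this purely Gaussian condition
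also controls the estimator. We cut the axis into pieces of unit cumulative hazard and stop
when the survival function is of order $n^{-1/2}$. The test turns out to keep the risk set
large up to that time, and afterwards the monotonicity of the two curves is enough. The
last few observations therefore never have to be analysed.

Section \ref{s2} introduces the model and the estimators. Section \ref{s3} contains the
results and some examples. All proofs are in the Appendix.

\section{Observations, model and estimators}\label{s2}

\subsection{Framework}

Let $T\in(0,\infty]$ be a lifetime, $C\in[0,\infty]$ a censoring time and $X\in\R^d$ a
vector of covariates. We observe $X$, $Y=\min(T,C)$ and $\delta=\ind\{T\le C,\ T<\infty\}$.
The case $d=0$ is allowed, and all terms involving covariates are then omitted.

Throughout, $x\in\R^d$ is a fixed covariate value and the target is $S(t)=P(T>t\mid X=x)$.
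Since the scale of the baseline hazard in the Cox model is free, we may take $x$ as the
reference subject. Accordingly, put $Z=X-x$ and $w=\exp(\beta_0^TZ)$, and write the model as
\begin{align}\label{eq:model}
P(T>t\mid X)=\exp(-w\Lambda(t)),\qquad S=\exp(-\Lambda).
\end{align}
Let $\tau=\sup\{t: P(Y>t)>0\}\le\infty$. For a monotone function $f$ on $[0,\tau)$ we write
$f(\tau)$ for its limit at $\tau$. The symbol $|\cdot|$ is the Euclidean norm and
$\|\cdot\|$ is the supremum norm on $[0,\tau)$. With $R(t)=\ind\{Y\ge t\}$, define on
$[0,\tau)$
\begin{align*}
Q=E[wR],\qquad h=E[ZwR]/Q,\qquad v=E[(Z-h)(Z-h)^TwR]/Q,
\end{align*}
and
\begin{align*}
V(t)=\int_0^t\frac{d\Lambda}{Q},\qquad H(t)=\int_0^t h\,d\Lambda,\qquad
I_0=\int_0^\tau vQ\,d\Lambda .
\end{align*}
The function $Q$ is the expected weighted size of the risk set, per subject. It is positive
and non-increasing on $[0,\tau)$. Our assumptions are as follows.
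\begin{enumerate}[(H1)]
\item Model (\ref{eq:model}) holds with a continuous non-decreasing
$\Lambda:[0,\infty)\to[0,\infty]$ such that $\Lambda(0)=0<\Lambda(\tau)$. Given $X$, the
variables $T$ and $C$ are independent.
\item $E[(1+|X|^2)(1+w)]<\infty$.
\item The matrix $I_0$ is invertible.
\end{enumerate}

Let $N(t)=\delta\ind\{Y\le t\}$. Under (H1), $M=N-\int_0^\cdot wR\,d\Lambda$ is a martingale
with predictable variation $\int_0^\cdot wR\,d\Lambda$, in the filtration generated by $X$
and the observed history \citep{ABGK93}. In particular,
\begin{align}\label{eq:kappa}
\kappa(\sigma):=\int_\sigma^\tau E[|Z|^2wR]\,d\Lambda=E[|Z|^2\delta\ind\{Y>\sigma\}]
\end{align}
is finite and tends to $0$ as $\sigma\uparrow\tau$. Hence $I_0$ is finite. Since
$|h|^2\le E[|Z|^2wR]/Q$, the Cauchy--Schwarz inequality also gives
\begin{align}\label{eq:HV}
|H(t)-H(s)|^2\le\kappa(0)\{V(t)-V(s)\},\qquad s\le t<\tau .
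\end{align}

\subsection{The estimators}

Consider $n$ independent copies of $(Y,\delta,X)$, defined under $\PP$. Let $\bar N$ and
$\bar M$ be the averages of the $N_i$ and of the $M_i$. For $b\in\R^d$, set
\begin{align*}
\w Q_b(t)=n^{-1}\sum_{i=1}^n\exp(b^TZ_i)R_i(t),\qquad
\w h_b=\nabla_b\log\w Q_b,\qquad \w v_b=\nabla_b^2\log\w Q_b .
\end{align*}
When the risk set is empty, $1/\w Q_b$, $\w h_b$ and $\w v_b$ are set to $0$. The estimator
$\w\beta$ is a maximiser, if there is one, of the concave log partial likelihood
$\ell(b)=\sum_{i:\delta_i=1}\{b^TZ_i-\log\w Q_b(Y_i)\}$. Then
\begin{align*}
\w\Lambda(t)=\int_0^t\frac{d\bar N}{\w Q_{\w\beta}},\qquad
\w S(t)=\exp(-\w\Lambda(t)),\qquad
\w S^{\rm pl}(t)=\prod_{u\le t}(1-\Delta\w\Lambda(u))_+ .
\end{align*}
Here $\w S$ is the Cox--Breslow estimator of the survival curve at $x$ and $\w S^{\rm pl}$
is its product-limit version. For $d=0$, the latter is the Kaplan--Meier estimator. We
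estimate $V$, $H$ and $I_0$ by
\begin{align*}
\w V(t)=\int_0^t\frac{d\bar N}{\w Q_{\w\beta}^{\,2}},\qquad
\w H(t)=\int_0^t\w h_{\w\beta}\,d\w\Lambda,\qquad
\w I=\int_0^\tau\w v_{\w\beta}\,d\bar N .
\end{align*}

\subsection{Link between the two versions}

Almost surely no two event times coincide, so that
$\w V(t)=n\sum_{u\le t}(\Delta\w\Lambda(u))^2$. For $a\ge0$ we have
$(1-a^2)_+\le(1-a)_+e^a\le1$. Multiplying these inequalities over the jumps of $\w\Lambda$
gives
\begin{align}\label{eq:pl}
0\le\w S-\w S^{\rm pl}\le\w S\,\w V/n .
\end{align}
This bound lets us treat the two estimators together.

\section{Asymptotics}\label{s3}

\subsection{Intervals that end before $\tau$}

Let $W$ be a standard Brownian motion and $U$ an independent standard Gaussian vector in
$\R^d$, both independent of the data. The limit process is
\begin{align*}
\G(t)=-S(t)\big\{W(V(t))-H(t)^TI_0^{-1/2}U\big\},\qquad 0\le t<\tau .
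\end{align*}
The next statement is essentially that of \citet{AG82}. We include a proof because
$\w\beta$ uses the entire follow-up and the covariates are unbounded.

\begin{proposition}\label{prop:compact}
Assume (H1)--(H3) and let $\sigma<\tau$. Then $n^{1/2}(\w\beta-\beta_0)=O_\PP(1)$, and
$n^{1/2}(\w\Lambda-\Lambda)$ converges weakly to $-\G/S$ in $\ell^\infty([0,\sigma])$. Both
$n^{1/2}(\w S-S)$ and $n^{1/2}(\w S^{\rm pl}-S)$ converge weakly to $\G$ in that space.
Moreover $\w I\to I_0$, and $\w V\to V$ and $\w H\to H$ uniformly on $[0,\sigma]$, in
probability.
\end{proposition}

\subsection{Weak convergence on the whole axis}

For $\eps>0$, introduce
\begin{align*}
J(\eps)=\int_0^\tau\exp\Big(-\eps\,\frac{Q}{S^2}\Big)\,d\Lambda .
\end{align*}

\begin{theorem}\label{th:main}
Assume (H1)--(H3) and let $G_n$ be either $n^{1/2}(\w S-S)$ or $n^{1/2}(\w S^{\rm pl}-S)$.
Consider the two properties
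\begin{enumerate}
\item[\rm(W)] $G_n$ converges weakly in $\ell^\infty([0,\tau))$ to a tight limit,
\item[\rm(R)] $\|G_n\|=O_\PP(1)$.
\end{enumerate}
\begin{enumerate}[\rm(a)]
\item If $S(\tau)>0$, each of {\rm(W)} and {\rm(R)} is equivalent to $V(\tau)<\infty$.
\item If $S(\tau)=0$, then {\rm(W)} holds if and only if $J(\eps)<\infty$ for every
$\eps>0$, and {\rm(R)} holds if and only if $J(\eps)<\infty$ for some $\eps>0$.
\end{enumerate}
Under {\rm(W)} the limit is $\G$, which almost surely has a finite limit at $\tau$.
\end{theorem}

Case (a) covers populations with a cured fraction and studies with insufficient follow-up.
In case (b) the whole distribution is identified. We illustrate the two tests with three
examples.

\begin{example}[Kaplan--Meier]\rm
For $d=0$ we have $Q=S\bar G$ and $d\Lambda=dF/S$. In case (a), $V(\tau)<\infty$ is the
same as (\ref{eq:GY}), so the condition of Gill and Ying is sharp. In case (b), the test is
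(\ref{eq:KMtest}). It follows from (\ref{eq:GY}), because
$\exp(-\eps\bar G/S)\le S/(\eps\bar G)$, but the converse is false. Take $S(t)=e^{-t}$ and
gamma censoring with $\bar G(t)=(1+t)e^{-t}$. The integral in (\ref{eq:GY}) is
$\int_0^\infty(1+t)^{-1}dt=\infty$, whereas $J(\eps)=e^{-\eps}/\eps$. Hence (W) holds.
\end{example}

\begin{example}[The boundary]\rm
Let $d=0$, $S(t)=e^{-t}$ and $\bar G(t)=e^{-t}(\log t)^a$ for large $t$, where $a>0$. Then
(W) holds exactly when $a>1$, and (R) holds exactly when $a\ge1$. For $a=1$ the
Kaplan--Meier process is therefore bounded in probability but does not converge. For $a<1$
it is not bounded in probability, although $\var\G(t)\to0$ as $t\to\infty$.
\end{example}

\begin{example}[Cox with proportional censoring]\rm
Suppose that $S(\tau)=0$ and that $C$ is independent of $(T,X)$, with $\bar G=S^\gamma$ for
some $\gamma\ge0$. Let $w_*$ be the essential infimum of $w$. Then
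$Q/S^2=E[w\exp\{(2-\gamma-w)\Lambda\}]$. This grows exponentially in $\Lambda$ if
$w_*+\gamma<2$, and is at most $E[w]$ otherwise. So (W) and (R) both hold if and only if
\begin{align*}
w_*+\gamma<2 .
\end{align*}
Without censoring, the risk at $x$ must exceed half of the smallest risk in the population.
The Kaplan--Meier estimator has $w_*=1$ and needs $\gamma<1$. With a non-degenerate Gaussian
index $\beta_0^TX$ we have $w_*=0$, and every $\gamma<2$ is allowed: subjects at low risk
stay in the study and carry information on the tail.
\end{example}

\subsection{A lower bound for all estimators}

For a bounded measurable function $g$ and $n$ large, let $\PP_{n,g}$ be the law of the
sample when $d\Lambda$ is replaced by $(1+n^{-1/2}g)\,d\Lambda$. The parameter $\beta_0$ and
the law of $(C,X)$ are left unchanged. Let $S_{n,g}$ be the corresponding survival function
at $x$.

\begin{proposition}\label{prop:lower}
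Assume (H1)--(H3) and suppose that the condition for {\rm(R)} in Theorem \ref{th:main}
fails. Then, for every sequence of estimators $\tl S_n$ and every $K>0$,
\begin{align*}
\sup_{\mathcal A}\ \liminf_{n\to\infty}\ \max_{g\in\mathcal A}\
\PP_{n,g}\big(n^{1/2}\|\tl S_n-S_{n,g}\|>K\big)=1,
\end{align*}
where $\mathcal A$ ranges over the finite sets of bounded measurable functions.
\end{proposition}

\subsection{Confidence bands}

In the spirit of \citet{LFW94}, we calibrate a band by simulation. Put
\begin{align*}
\G_n^*(t)=-\w S(t)\big\{W(\w V(t))-\w H(t)^T\w I^{-1/2}U\big\},
\end{align*}
and let $\w q$ be the conditional $(1-\alpha)$-quantile of $\|\G_n^*\|$ given the data,
where $0<\alpha<1$. The process $\G_n^*$ changes only at the event times, so $\w q$ can be
simulated without knowing $\tau$ and without choosing a truncation point.

\begin{proposition}\label{prop:band}
Assume (H1)--(H3) and the condition for {\rm(W)} in Theorem \ref{th:main}. Then
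\begin{align*}
\PP\big(|\w S(t)-S(t)|\le n^{-1/2}\w q\ \text{ for all } t\in[0,\tau)\big)
\longrightarrow1-\alpha .
\end{align*}
The same is true for the band centred at $\w S^{\rm pl}$.
\end{proposition}

This band has constant width. We make no claim about the band of \citet{HW80}, whose
estimated weights raise a different problem near $\tau$; see \citet{CY96}.

\appendix
\section*{Appendices}

Appendix \ref{appA} proves the results of Section \ref{s3} from four auxiliary statements,
labelled (B.1) to (B.4). These are established in Appendix \ref{appB}. Appendix \ref{appC}
contains three general lemmas.

\section{Proofs of the main results}\label{appA}

We drop the subscript $b$ when $b=\beta_0$, and we set
\begin{gather*}
\tl\Lambda(t)=\int_0^t\frac{d\bar N}{\w Q},\qquad
\tl V(t)=\int_0^t\frac{d\bar N}{\w Q^2},\qquad D=\w\Lambda-\Lambda,\qquad
m_n=\max_{i\le n}|Z_i|,\\
\w g=\frac{n^{-1}\sum_i|Z_i|w_iR_i}{\w Q},\qquad
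A_n=\int_0^\tau n^{-1}\sum_{i}|Z_i|^2w_iR_i\,d\tl\Lambda .
\end{gather*}
The compensator of $\bar N$ is $\int\w Q\,d\Lambda$. For a predictable $f$, the local
martingale $\int f\,d\bar M$ has predictable variation $n^{-1}\int f^2\w Q\,d\Lambda$. As
long as the risk set is non-empty, $\tl\Lambda-\Lambda=\int d\bar M/\w Q$. By
(\ref{eq:kappa}), $EA_n=\kappa(0)$, so $A_n=O_\PP(1)$. By (H2), $m_n=o_\PP(n^{1/2})$.

The first auxiliary statement is deterministic. Let $b=\beta_0+c$ and suppose that
$\omega=|c|m_n\le1$. Wherever the risk set is non-empty,
\begin{equation}\tag{B.1}\label{B1}
\begin{gathered}
e^{-\omega}\le\w Q_b/\w Q\le e^\omega,\qquad
e^{-2\omega}\w v\preceq\w v_b\preceq e^{2\omega}\w v,\qquad
|\w h_b-\w h|\le(e^{2\omega}-1)\w g,\\
|\w Q/\w Q_b-1|\le6|c|\,\w g,\qquad
|\w Q/\w Q_b-1+c^T\w h|\le12\,\omega|c|\,\w g .
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{prop:compact}}

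If $|f(Z)|\le1+|Z|^2$, then $n^{-1}\sum_if(Z_i)w_iR_i$ is a difference of two averages of
monotone processes with integrable envelopes. It therefore converges uniformly to its mean.
Hence $\w Q$, $\w h$ and $\w v$ converge uniformly on $[0,\sigma]$ to $Q$, $h$ and $v$, and
$\w g$ is bounded there in probability. Suppose that $f_n$ is predictable and converges
uniformly on $[0,\sigma]$, in probability, to a bounded deterministic function $f$.
Lenglart's inequality then yields, uniformly in $t\le\sigma$,
\begin{align}\label{eq:lenglart}
n^{1/2}\int_0^t(f_n-f)\,d\bar M=o_\PP(1),\qquad
\int_0^tf_n\,d\bar N=\int_0^tfQ\,d\Lambda+o_\PP(1).
\end{align}

We first treat $\w\beta$. The score is
$\nabla\ell(\beta_0)=\sum_i\int_0^\tau(Z_i-\w h)\,dM_i$, and the Hessian of $\ell$ is
$-n\int_0^\tau\w v_b\,d\bar N$. Since $\w Q\tr\w v\le n^{-1}\sum_i|Z_i|^2w_iR_i$, we have
\begin{align*}
E\Big|n^{-1/2}\sum_i\int_\sigma^\tau(Z_i-\w h)\,dM_i\Big|^2
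=E\int_\sigma^\tau\tr\w v\,d\bar N\le\kappa(\sigma).
\end{align*}
The same bound holds for the first expression with $h$ in place of $\w h$. Apply
(\ref{eq:lenglart}) on $[0,\sigma]$ and let $\sigma\uparrow\tau$. This gives
\begin{align*}
n^{-1/2}\nabla\ell(\beta_0)=\Gamma_n+o_\PP(1),\qquad
\Gamma_n=n^{-1/2}\sum_i\int_0^\tau(Z_i-h)\,dM_i,\qquad
\int_0^\tau\w v\,d\bar N=I_0+o_\PP(1).
\end{align*}
By (\ref{B1}) and $m_n=o_\PP(n^{1/2})$, for every fixed $c\in\R^d$,
\begin{align*}
\ell(\beta_0+n^{-1/2}c)-\ell(\beta_0)=c^T\Gamma_n-\tfrac12c^TI_0c+o_\PP(1).
\end{align*}
The left side is concave in $c$. By the convexity argument of \citet{HP93}, $\w\beta$ exists
with probability tending to one and $n^{1/2}(\w\beta-\beta_0)=I_0^{-1}\Gamma_n+o_\PP(1)$.
In particular,
\begin{align*}
\omega_n:=|\w\beta-\beta_0|\,m_n=o_\PP(1).
\end{align*}

Next, the last bound in (\ref{B1}), together with (\ref{eq:lenglart}) for $f_n=1/\w Q$ and
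$f_n=\w h/\w Q$, shows that uniformly on $[0,\sigma]$,
\begin{align*}
n^{1/2}D(t)=n^{1/2}\int_0^t\frac{d\bar M}{Q}-H(t)^TI_0^{-1}\Gamma_n+o_\PP(1).
\end{align*}
The first term converges weakly to $W\circ V$ by Rebolledo's theorem
\citep[Theorem II.5.1]{ABGK93}: its jumps are $O(n^{-1/2})$ and its predictable variation
tends to $V$. This term and $\Gamma_n$ are normalised sums of independent, identically
distributed, square integrable variables. They are uncorrelated because $E[(Z-h)wR]=0$.
Their joint limit is thus $(W\circ V,I_0^{1/2}U)$, which proves the claim on $\w\Lambda$.

The claims on $\w I$, $\w V$ and $\w H$ follow from (\ref{B1}) and (\ref{eq:lenglart}). We
note that also $\tl V\to V$ uniformly on $[0,\sigma]$. The claims on $\w S$ and
$\w S^{\rm pl}$ follow from $\w S=Se^{-D}$ and (\ref{eq:pl}). \qed

\subsection{Proof of Theorem \ref{th:main}}

Let $\Omega_n=\{\omega_n\le1/20\}$, an event whose probability tends to one. Let
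$B_n=6n^{1/2}|\w\beta-\beta_0|A_n^{1/2}$, which is $O_\PP(1)$. On $\Omega_n$, for all
$s\le t<\tau$,
\begin{equation}\tag{B.2}\label{B2}
\begin{gathered}
n^{1/2}\big|(\w\Lambda-\tl\Lambda)(t)-(\w\Lambda-\tl\Lambda)(s)\big|
\le B_n\{\tl V(t)-\tl V(s)\}^{1/2},\\
\w V(t)-\w V(s)\le\tfrac98\{\tl V(t)-\tl V(s)\},\qquad
|\w H(t)-\w H(s)|\le2A_n^{1/2}\{\w V(t)-\w V(s)\}^{1/2}.
\end{gathered}
\end{equation}

\paragraph{Case (a).}
Clearly (W) implies (R). If (R) holds, Proposition \ref{prop:compact} shows that the
Gaussian variables $\G(t)$, $t<\tau$, form a tight family. Their variances are then bounded.
Since $\var\G(t)\ge S(\tau)^2V(t)$, we get $V(\tau)<\infty$.

Conversely, suppose that $V(\tau)<\infty$. We prove in Appendix \ref{appB} that, for every
$\eps>0$,
\begin{equation}\tag{B.3}\label{B3}
\lim_{\sigma\uparrow\tau}\limsup_{n\to\infty}
\PP\Big(\sup_{t\ge\sigma}n^{1/2}|D(t)-D(\sigma)|+\tl V(\tau)-\tl V(\sigma)>\eps\Big)=0 .
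\end{equation}
By Lemma \ref{lem:extend}, $n^{1/2}D$ converges weakly to $-\G/S$ in
$\ell^\infty([0,\tau))$. Since $\w S-S=-SD+O_\PP(n^{-1})$ uniformly, (W) holds for $\w S$.
By (\ref{B2}) and (\ref{B3}), $\w V(\tau)=O_\PP(1)$. Hence (\ref{eq:pl}) gives (W) for
$\w S^{\rm pl}$.

\paragraph{Case (b): discretisation.}
For $j\ge0$, let $t_j=\min\{t:\Lambda(t)=j\}<\tau$ and put
\begin{align*}
Q_j=Q(t_j),\qquad \eta_j=e^{-2j}/Q_j,\qquad \Sigma(a)=\sum_{j\ge0}\exp(-a/\eta_j).
\end{align*}
We call $[t_j,t_{j+1}]$ the $j$th block. On it, $Q/S^2$ lies between $e^{-2}/\eta_{j+1}$ and
$e^2/\eta_j$. Therefore
\begin{align}\label{eq:series}
\Sigma(e^2\eps)\le J(\eps)\le\Sigma(e^{-2}\eps),
\end{align}
and we may replace $J$ by $\Sigma$ in both tests.

\paragraph{Case (b): necessity.}
Consider
\begin{align*}
\zeta_j=\G(t_{j+1})-e^{-1}\G(t_j),\qquad
\xi_j=e^{-j-1}\{W(V(t_{j+1}))-W(V(t_j))\}.
\end{align*}
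The sum $\zeta_j+\xi_j$ is a linear function of $U$. The $\xi_j$ are independent and centred
Gaussian. As $Q\le Q_j$ on the $j$th block, $\var\xi_j\ge e^{-2}\eta_j$. For a standard
normal variable $\xi$, there is $c_0>0$ such that $\PP(|\xi|>y)\ge c_0e^{-y^2}$ for all
$y\ge0$. Thus
\begin{align}\label{eq:xi}
\sum_j\PP(|\xi_j|>y)\ge c_0\,\Sigma(e^2y^2).
\end{align}

Suppose that (R) holds. By Proposition \ref{prop:compact} and the portmanteau theorem, there
is $K$ such that $\PP(\max_{j\le m}|\G(t_j)|\le K)\ge4/5$ for all $m$. Hence
$\PP(\sup_j|\zeta_j|\le2K)\ge4/5$. Lemma \ref{lem:gauss}(i) and (\ref{eq:xi}) show that
$\Sigma(a)<\infty$ for some $a$.

Suppose that (W) holds. The limit has the finite-dimensional laws of $\G$. The map
$f\mapsto(f(t_{j+1})-e^{-1}f(t_j))_{j\ge0}$ is continuous from $\ell^\infty([0,\tau))$ to
$\ell^\infty(\mathbb N)$, so $(\zeta_j)$ has a tight version in $\ell^\infty(\mathbb N)$.
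Lemma \ref{lem:gauss}(ii) and (\ref{eq:xi}) show that $\Sigma(a)<\infty$ for every $a>0$.

\paragraph{Case (b): sufficiency.}
Fix $\theta>0$ such that $\Sigma(\theta^2/48)<\infty$. Let $j_n$ be the largest integer with
$\theta e^{j_n}\le n^{1/2}$, and let $s_n=t_{j_n}$. We prove in Appendix \ref{appB} that
there are events $E_{n,k}\subset\Omega_n$, determined by the data, such that
$\lim_{k\to\infty}\limsup_{n\to\infty}\PP(E_{n,k}^c)=0$ and such that the following holds on
$E_{n,k}$. For $k\le j<j_n$ and $t$ in the $j$th block,
\begin{equation}\tag{B.4}\label{B4}
\begin{gathered}
n^{1/2}|D(t)|\le4\theta e^{j+1},\qquad \w V(t)\le\theta^2e^{2j+2},\\
\w V(t_{j+1})-\w V(t_j)\le9\eta_{j+1}e^{2j+2}.
\end{gathered}
\end{equation}

Work on $E_{n,k}$, with $n$ so large that $j_n>k$. For $j<j_n$ we have
$\theta e^{j+1}\le n^{1/2}$, so $|D|\le4$ on $[t_k,s_n]$. On the $j$th block this gives
$\w S\le e^4S\le e^{4-j}$ and
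\begin{align*}
n^{1/2}|\w S-S|\le n^{1/2}S|D|e^{|D|}\le4e^5\theta .
\end{align*}
By (\ref{eq:pl}), on the same block,
\begin{align*}
n^{1/2}(\w S-\w S^{\rm pl})\le n^{-1/2}e^{4-j}\theta^2e^{2j+2}\le e^5\theta .
\end{align*}
The definition of $j_n$ gives $n^{1/2}S(s_n)<e\theta$, and therefore
\begin{align}\label{eq:sn}
n^{1/2}\w S(s_n)\le e^5\theta .
\end{align}
By monotonicity, $S$, $\w S$ and $\w S^{\rm pl}$ all take their values in
$[0,e^5\theta n^{-1/2}]$ on $[s_n,\tau)$. Altogether,
\begin{align}\label{eq:tail}
\sup_{t\ge t_k}|G_n(t)|\le5e^5\theta\qquad\text{on }E_{n,k}.
\end{align}

If $\Sigma(a)<\infty$ for some $a$, then some $\theta$ is admissible, and (\ref{eq:tail})
together with Proposition \ref{prop:compact} gives (R). If $\Sigma(a)<\infty$ for all $a>0$,
then every $\theta>0$ is admissible, and Lemma \ref{lem:extend} gives (W) with limit $\G$.
In that case (\ref{eq:tail}) also shows that $\G(t)\to0$ almost surely as $t\uparrow\tau$.
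\qed

\subsection{Proof of Proposition \ref{prop:lower}}

We apply the local asymptotic minimax theorem \citep[Theorem 8.11]{vdV98} to the submodels
$d\Lambda_a=(1+\sum_ja_jg_j)\,d\Lambda$, where the $g_j$ are finitely many bounded
functions. The likelihood ratio of one observation is
\begin{align*}
\Big(1+\sum_ja_jg_j(Y)\Big)^\delta\exp\Big(-w\sum_ja_j\int_0^Yg_j\,d\Lambda\Big),
\end{align*}
and $w\Lambda(Y)$ is stochastically smaller than a standard exponential variable. The
submodel is therefore differentiable in quadratic mean at $a=0$, with scores $\int g_j\,dM$
and information matrix $(\int g_jg_lQ\,d\Lambda)_{j,l}$. Write $S_a=\exp(-\Lambda_a)$.

In case (a), take the single function $g=\ind_{[0,\sigma]}/Q$. The information is
$V(\sigma)$, and $S_a(\sigma)$ has derivative $-S(\sigma)V(\sigma)$ at $a=0$. The efficient
variance is $S(\sigma)^2V(\sigma)$, which tends to infinity as $\sigma\uparrow\tau$. The
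theorem, applied with the loss $\ind\{|z|>K\}$, gives the result.

In case (b), take $g_j=\ind_{(t_j,t_{j+1}]}/Q$ for $0\le j<m$. The information matrix is
diagonal, with entries $V(t_{j+1})-V(t_j)$. At $a=0$, the functional
$S_a(t_{j+1})-e^{-1}S_a(t_j)$ has derivative $-e^{-j-1}\{V(t_{j+1})-V(t_j)\}$ in $a_j$ and
derivative zero in the other coordinates. The efficient limit law for these $m$ functionals
is thus that of $(\xi_0,\dots,\xi_{m-1})$. The estimator $\tl S_n$ estimates each of them
with error at most $2\|\tl S_n-S_a\|$. With the loss $\ind\{\max_j|z_j|>2K\}$, the theorem
bounds the quantity in the proposition from below by
\begin{align*}
1-\prod_{j<m}\PP(|\xi_j|\le2K).
\end{align*}
By (\ref{eq:series}) and (\ref{eq:xi}), this tends to $1$ as $m\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:band}}

We first show that $\|\G_n^*-\G\|\to0$ in probability, the two processes being built from
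the same $(W,U)$. On each $[0,\sigma]$ this follows from Proposition \ref{prop:compact} and
the continuity of $W$. In case (a), (\ref{eq:HV}), (\ref{B2}) and (\ref{B3}) show that
$\w S$, $\w V$ and $\w H$ converge uniformly on $[0,\tau)$ to bounded limits, which is
enough.

In case (b), $\G$ vanishes at $\tau$, so it remains to bound $\G_n^*$ on $[t_k,\tau)$. Fix
$\theta>0$ and work on $E_{n,k}$. By (\ref{B4}), $\w S\w V^{1/2}\le e^5\theta$ on
$[t_k,s_n]$. For $t>s_n$, put $y=\w\Lambda(t)-\w\Lambda(s_n)$. Then
$\w V(t)\le\w V(s_n)+ny^2$ and $\w S(t)=\w S(s_n)e^{-y}$. With (\ref{eq:sn}), this gives
$\w S\w V^{1/2}\le2e^5\theta$ on all of $[t_k,\tau)$. Hence, by (\ref{B2}),
\begin{align}\label{eq:band1}
\sup_{t\ge t_k}\w S(t)\,|\w H(t)^T\w I^{-1/2}U|\le4e^5\theta A_n^{1/2}|\w I^{-1/2}U| .
\end{align}
The factor $A_n^{1/2}|\w I^{-1/2}U|$ is $O_\PP(1)$ and depends on neither $\theta$ nor $k$.

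For the Brownian term we condition on the data, and we split $W(\w V(t))$ at $t_k$ and at
$s_n$ into three parts.
\begin{itemize}
\item The variable $\w S(t_k)|W(\w V(t_k))|$ has conditional mean at most $e^5\theta$.
\item By (\ref{B4}) and the Gaussian maximal inequality, $W\circ\w V$ moves by more than
$\theta e^{j+1}$ from its initial value within the $j$th block with conditional probability
at most $2\exp\{-\theta^2/(18\eta_{j+1})\}$. If this happens for no $j$ with $k\le j<j_n$,
then summing a geometric series gives
\begin{align*}
\w S(t)\,|W(\w V(t\wedge s_n))-W(\w V(t_k))|\le2e^5\theta,\qquad t\ge t_k .
\end{align*}
\item For $t>s_n$, the quantity $\w S(t)|W(\w V(t))-W(\w V(s_n))|$ is at most
$\sum_{u>s_n}\w S(u)|\Delta(W\circ\w V)(u)|$. Since $ye^{-y}\le1-e^{-y}$, the conditional
mean of this sum is at most
\begin{align*}
n^{1/2}\sum_{u>s_n}\w S(u)\Delta\w\Lambda(u)
\le n^{1/2}\sum_{u>s_n}\{\w S(u-)-\w S(u)\}\le n^{1/2}\w S(s_n)\le e^5\theta .
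\end{align*}
\end{itemize}
Combine these three bounds with (\ref{eq:band1}) and Markov's inequality. Letting
$n\to\infty$, then $k\to\infty$, and finally $\theta\to0$, we obtain $\|\G_n^*-\G\|\to0$ in
probability.

Let $\Psi(r)=\PP(\|\G\|\le r)$. The process $\G$ is a non-zero centred Gaussian element of a
separable Banach space. Hence $\Psi(0)=0$, $0<\Psi<1$ on $(0,\infty)$, and $\log\Psi$ is
concave there. It follows that $\Psi$ is continuous and strictly increasing. The
conditional distribution function of $\|\G_n^*\|$ thus converges to $\Psi$ in probability at
every point, and $\w q\to\Psi^{-1}(1-\alpha)$ in probability. By Theorem \ref{th:main},
$\|G_n\|$ converges in distribution to $\|\G\|$, and the result follows. \qed

\section{Proofs of the statements (B.1) to (B.4)}\label{appB}

\paragraph{Proof of (\ref{B1}).}
At a given time, $\w h_b$ and $\w v_b$ are the mean and the covariance of $Z_i$ under the
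probability weights proportional to $\exp(b^TZ_i)R_i$. Passing from $\beta_0$ to $b$
multiplies each unnormalised weight by a factor in $[e^{-\omega},e^\omega]$, and each
normalised weight by a factor in $[e^{-2\omega},e^{2\omega}]$. A variance is the minimum
over $a$ of the mean squared deviation from $a$. These two facts give the first line.

Let $u=\w Q_b/\w Q-1$. For $|y|\le1$ we have $|e^y-1|\le2|y|$ and $|e^y-1-y|\le y^2$. Hence
\begin{align*}
|u|\le2|c|\w g\le2\omega,\qquad |u-c^T\w h|\le\omega|c|\w g,\qquad 1+u\ge e^{-1}.
\end{align*}
The second line now follows from $(1+u)^{-1}-1=-u/(1+u)=-u+u^2/(1+u)$, because $2e\le6$ and
$4e+1\le12$. \qed

\paragraph{Proof of (\ref{B2}).}
We have $\w g^2\le n^{-1}\sum_i|Z_i|^2w_iR_i/\w Q$ and $d\tl V=d\tl\Lambda/\w Q$. The
Cauchy--Schwarz inequality gives
\begin{align*}
\int_s^t\w g\,d\tl\Lambda\le A_n^{1/2}\{\tl V(t)-\tl V(s)\}^{1/2}.
\end{align*}
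Since $d\w\Lambda=(\w Q/\w Q_{\w\beta})\,d\tl\Lambda$, the first bound follows from
(\ref{B1}). Also by (\ref{B1}), the increments of $\w V$ and $\tl V$ agree up to a factor
$e^{\pm2\omega_n}$, and $|\w h_{\w\beta}|\,d\w\Lambda\le e^{3\omega_n}\w g\,d\tl\Lambda$.
The other two bounds follow, as $e^{1/10}\le9/8$ and $e^{1/5}\le2$. \qed

\paragraph{Proof of (\ref{B3}).}
Fix $\sigma_0<\tau$ with $\Lambda(\sigma_0)>0$. The class $\{wR(t):t\ge\sigma_0\}$ is
VC-subgraph. Its envelope is square integrable, because
$E[w^2R(\sigma_0)]\le E[w^2e^{-w\Lambda(\sigma_0)}]<\infty$. It is therefore Donsker
\citep[Section 2.6]{vdVW96}. Given $a>0$, we can choose $K$ such that, for all large $n$,
the event
\begin{align*}
F_n=\Big\{\sup_{t\ge\sigma_0}|\w Q(t)-Q(t)|\le\tfrac12Kn^{-1/2}\Big\}
\end{align*}
has probability at least $1-a$.

Let $u_n=\sup\{t<\tau:Q(t)\ge Kn^{-1/2}\}$. Then $u_n\to\tau$, so
$r_n=V(\tau)-V(u_n)\to0$. On $(u_n,\tau)$ we have $Q<Kn^{-1/2}$. Consequently,
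\begin{align*}
n^{1/2}\{\Lambda(\tau)-\Lambda(u_n)\}\le Kr_n,\qquad
n\int_{u_n}^\tau Q\,d\Lambda\le K^2r_n .
\end{align*}
The second quantity is the expected number of events from time $u_n$ on. Thus the event
$F_n'$ that there is none has probability tending to one.

On $F_n$, the predictable process $\chi=\ind\{\w Q\ge Q/2\}$ equals $1$ on
$[\sigma_0,u_n)$. Take $\sigma\ge\sigma_0$ and $n$ so large that $u_n>\sigma$. On
$F_n\cap F_n'$,
\begin{gather*}
\sup_{t\ge\sigma}n^{1/2}\big|(\tl\Lambda-\Lambda)(t)-(\tl\Lambda-\Lambda)(\sigma)\big|
\le\sup_{t\ge\sigma}\Big|n^{1/2}\int_\sigma^t\chi\,\frac{d\bar M}{\w Q}\Big|+Kr_n,\\
\tl V(\tau)-\tl V(\sigma)\le\int_\sigma^\tau\chi\,\frac{d\bar N}{\w Q^2}.
\end{gather*}
By Doob's inequality, the supremum on the right has second moment at most
$8\{V(\tau)-V(\sigma)\}$. The last integral has mean at most $2\{V(\tau)-V(\sigma)\}$.
Together with (\ref{B2}), this shows that the double limit in (\ref{B3}) is at most $a$.
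Since $a$ is arbitrary, it is zero. \qed

\paragraph{Proof of (\ref{B4}).}
Since $\Sigma(\theta^2/48)<\infty$, we have $\eta_j\to0$. Put
\begin{align*}
\eta_k^*=\sup_{j\ge k}\eta_j,\qquad \pi_k=\sum_{j\ge k}\exp\{-\theta^2/(48\eta_j)\}.
\end{align*}
Both tend to $0$. We only consider $k\ge1$ with $\eta_k^*\le\min(1/6,\theta^2/100)$, and $n$
with $j_n>k$.

\emph{Step 1: the risk set.} Let $k\le j\le j_n$. We have $P(Y\ge t_j\mid X)\le e^{-wj}$,
and $w\mapsto we^{-wj}$ decreases on $[3,\infty)$. Therefore
\begin{align*}
E[(w\wedge3)R(t_j)]\ge Q_j-3e^{-3j}\ge Q_j/2 .
\end{align*}
An average of $n$ independent variables with values in $[0,3]$ and mean $\mu$ falls below
$\mu/2$ with probability at most $\exp(-n\mu/24)$, by Chernoff's bound. Moreover
$nQ_j=ne^{-2j}/\eta_j\ge\theta^2/\eta_j$, because $j\le j_n$. It follows that
\begin{align*}
E^{(1)}=\{\w Q(t_j)\ge Q_j/4\ \text{ for all }k\le j\le j_n\}
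\end{align*}
fails with probability at most $\pi_k$.

\emph{Step 2: the martingale on one block.} Let $k\le j<j_n$. For $t$ in the $j$th block,
define
\begin{align*}
L_j(t)=\int_{t_j}^t\ind\{\w Q\ge Q_{j+1}/4\}\,\frac{d\bar M}{\w Q}.
\end{align*}
The jumps of this martingale are at most $\gamma_j=4/(nQ_{j+1})$. So is its predictable
variation, since $\Lambda$ increases by one over the block. Let
$y_j=\theta e^{j+1}n^{-1/2}$, which is at most $1$. By Lemma \ref{lem:bernstein},
\begin{align*}
\PP\big(\sup|L_j|>y_j\big)\le2\exp\Big(-\frac{y_j^2}{4\gamma_j}\Big)
=2\exp\Big(-\frac{\theta^2}{16\,\eta_{j+1}}\Big).
\end{align*}
Hence $E^{(2)}=\{\sup|L_j|\le y_j\text{ for all }k\le j<j_n\}$ fails with probability at
most $2\pi_k$.

\emph{Step 3: the starting point.} As $Q$ is non-increasing,
\begin{align*}
e^{-2k}V(t_k)\le\sum_{l=1}^ke^{-2(k-l)}\eta_l\longrightarrow0 .
\end{align*}
By (\ref{eq:HV}), $\var\G(t_k)\to0$ as well. Define
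\begin{align*}
E^{(3)}=\Big\{n^{1/2}|D(t_k)|\le\theta e^k,\ \ \tl V(t_k)\le\tfrac12\theta^2e^{2k},\ \
B_n(10\eta_k^*)^{1/2}\le\theta\Big\}.
\end{align*}
For fixed $k$, Proposition \ref{prop:compact} and its proof show that
$e^{-k}n^{1/2}D(t_k)$ converges in distribution to $-\G(t_k)$ and that
$\tl V(t_k)\to V(t_k)$ in probability. Since $B_n=O_\PP(1)$, the upper limit in $n$ of the
probability that $E^{(3)}$ fails tends to $0$ as $k\to\infty$. We set
\begin{align*}
E_{n,k}=\Omega_n\cap E^{(1)}\cap E^{(2)}\cap E^{(3)}.
\end{align*}

\emph{Step 4: summation.} On $E^{(1)}$, the indicator in $L_l$ equals one throughout the
$l$th block, because $\w Q$ is non-increasing. Thus $L_l$ is the increment of
$\tl\Lambda-\Lambda$ on that block. On $E_{n,k}$, it follows that $\tl\Lambda$ increases by
at most $1+y_l\le2$ there, and so
\begin{align}\label{eq:Vblock}
\tl V(t_{l+1})-\tl V(t_l)\le8/Q_{l+1}=8\eta_{l+1}e^{2l+2}.
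\end{align}
For $t$ in the $j$th block, summing over $k\le l\le j$ gives
\begin{align*}
n^{1/2}\big|(\tl\Lambda-\Lambda)(t)-(\tl\Lambda-\Lambda)(t_k)\big|\le2\theta e^{j+1},
\qquad
\tl V(t)-\tl V(t_k)\le10\eta_k^*e^{2j+2}.
\end{align*}
By (\ref{B2}) and the definition of $E^{(3)}$, we conclude that
\begin{gather*}
n^{1/2}|D(t)|\le\theta e^k+2\theta e^{j+1}+\theta e^{j+1}\le4\theta e^{j+1},\\
\w V(t)\le\tfrac98\big(\tfrac12\theta^2e^{2k}+\tfrac1{10}\theta^2e^{2j+2}\big)
\le\theta^2e^{2j+2}.
\end{gather*}
The last bound in (\ref{B4}) follows from (\ref{eq:Vblock}) and (\ref{B2}). \qed

\section{Technical lemmas}\label{appC}

The first lemma is Bernstein's inequality for martingales; see \citet[Lemma 2.1]{vdG95}.

\begin{lemma}\label{lem:bernstein}
Let $L$ be a locally square integrable martingale with $L(0)=0$, $|\Delta L|\le\gamma$ and
$\langle L\rangle\le s^2$. Then, for $y>0$,
\begin{align*}
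\PP(\sup|L|\ge y)\le2\exp\Big(-\frac{y^2}{2(\gamma y+s^2)}\Big).
\end{align*}
\end{lemma}

The second is a standard approximation argument.

\begin{lemma}\label{lem:extend}
Let $X_n$ be c\`adl\`ag processes and $X$ a continuous process on $[0,\tau)$. Suppose that
$X_n$ converges weakly to $X$ in $\ell^\infty([0,\sigma])$ for each $\sigma<\tau$, and that
for each $\eps>0$,
\begin{align*}
\lim_{\sigma\uparrow\tau}\limsup_{n\to\infty}
\PP\Big(\sup_{t\ge\sigma}|X_n(t)-X_n(\sigma)|>\eps\Big)=0 .
\end{align*}
Then $X$ almost surely has a finite limit at $\tau$. It is tight in $\ell^\infty([0,\tau))$,
and $X_n$ converges weakly to $X$ in that space.
\end{lemma}

\begin{proof}
Apply the portmanteau theorem on $[\sigma,\sigma']$ and let $\sigma'\uparrow\tau$. This
shows that $\sup_{t\ge\sigma}|X(t)-X(\sigma)|\to0$ in probability as $\sigma\uparrow\tau$.
The oscillation of $X$ on $[\sigma,\tau)$ is monotone in $\sigma$, so it tends to $0$ almost
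surely. Hence $X$ takes its values in the separable space $C([0,\tau])$ and is tight.

Now let $f$ be a bounded Lipschitz function on $\ell^\infty([0,\tau))$. Compare $Ef(X_n)$
with $Ef(X_n(\cdot\wedge\sigma))$, and $Ef(X)$ with $Ef(X(\cdot\wedge\sigma))$. Letting
$n\to\infty$ and then $\sigma\uparrow\tau$ gives $Ef(X_n)\to Ef(X)$.
\end{proof}

The last lemma is a variant of the classical description of bounded and of tight sequences
of independent Gaussian variables. It allows for the term that comes from $\w\beta$.

\begin{lemma}\label{lem:gauss}
Let $\xi=(\xi_j)$ be a sequence of independent symmetric variables. Let $\nu=(\nu_j)$ be a
random sequence independent of $\xi$, and put $\zeta=\nu-\xi$.
\begin{enumerate}[\rm(i)]
\item If $\PP(\sup_j|\zeta_j|\le y)>1/2$, then $\sum_j\PP(|\xi_j|>y)<\infty$.
\item If $\zeta$ has a tight version in $\ell^\infty(\mathbb N)$, then
$\sum_j\PP(|\xi_j|>y)<\infty$ for every $y>0$.
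\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\zeta'=\nu+\xi$ has the same law as $\zeta$, and $\xi=(\zeta'-\zeta)/2$. Let
$\mathcal O$ be a symmetric convex set of sequences that is measurable for the product
$\sigma$-field. If $\PP(\zeta\in\mathcal O)>1/2$, then $\zeta$ and $\zeta'$ both lie in
$\mathcal O$ with positive probability, and so $\PP(\xi\in\mathcal O)>0$. Taking
$\mathcal O=\{\sup_j|z_j|\le y\}$, we obtain (i) from the second Borel--Cantelli lemma.

For (ii), take a compact set of probability greater than $1/2$ and cover it by finitely many
balls of radius $y/3$. Split $\mathbb N$ into finitely many classes such that every centre
oscillates by at most $y/3$ on every class. Let $\mathcal O$ be the set of sequences that
oscillate by at most $y$ on every class. It contains the compact set, so
$\PP(\xi\in\mathcal O)>0$.

If $\sum_j\PP(|\xi_j|>y)=\infty$, then the series diverges over one of the classes. By
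symmetry and the second Borel--Cantelli lemma, this class almost surely contains indices
$j$ and $l$ with $\xi_j>y$ and $\xi_l<-y$. This contradicts $\PP(\xi\in\mathcal O)>0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Andersen et al.(1993)]{ABGK93}
Andersen, P.~K., Borgan, \O., Gill, R.~D. and Keiding, N. (1993).
\emph{Statistical Models Based on Counting Processes}. Springer.

\bibitem[Andersen and Gill(1982)]{AG82}
Andersen, P.~K. and Gill, R.~D. (1982). Cox's regression model for counting processes: a
large sample study. \emph{Ann. Statist.} 10, 1100--1120.

\bibitem[Breslow(1972)]{Bre72}
Breslow, N. (1972). Discussion of the paper by D.~R. Cox.
\emph{J. Roy. Statist. Soc. B} 34, 216--217.

\bibitem[Breslow and Crowley(1974)]{BC74}
Breslow, N. and Crowley, J. (1974). A large sample study of the life table and product limit
estimates under random censorship. \emph{Ann. Statist.} 2, 437--453.

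\bibitem[Chan and Williams(1989)]{CW89}
Chan, T. and Williams, D. (1989). An `excursion' approach to an annealing problem.
\emph{Math. Proc. Cambridge Philos. Soc.} 105, 169--176.

\bibitem[Chen and Lo(1997)]{CL97}
Chen, K. and Lo, S.-H. (1997). On the rate of uniform convergence of the product-limit
estimator: strong and weak laws. \emph{Ann. Statist.} 25, 1050--1087.

\bibitem[Chen and Ying(1996)]{CY96}
Chen, K. and Ying, Z. (1996). A counterexample to a conjecture concerning the Hall--Wellner
band. \emph{Ann. Statist.} 24, 641--646.

\bibitem[Chibisov(1964)]{Chi64}
Chibisov, D.~M. (1964). Some theorems on the limiting behavior of empirical distribution
functions. \emph{Selected Transl. Math. Statist. Probab.} 6, 147--156.

\bibitem[Cox(1972)]{Cox72}
Cox, D.~R. (1972). Regression models and life-tables.
\emph{J. Roy. Statist. Soc. B} 34, 187--220.

\bibitem[Cs\"org\H{o}(1996)]{Cs96}
Cs\"org\H{o}, S. (1996). Universal Gaussian approximations under random censorship.
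\emph{Ann. Statist.} 24, 2744--2778.

\bibitem[Einmahl and Koning(1992)]{EK92}
Einmahl, J.~H.~J. and Koning, A.~J. (1992). Limit theorems for a general weighted process
under random censoring. \emph{Canad. J. Statist.} 20, 77--89.

\bibitem[Gill(1983)]{Gill83}
Gill, R.~D. (1983). Large sample behaviour of the product-limit estimator on the whole line.
\emph{Ann. Statist.} 11, 49--58.

\bibitem[Hall and Wellner(1980)]{HW80}
Hall, W.~J. and Wellner, J.~A. (1980). Confidence bands for a survival curve from censored
data. \emph{Biometrika} 67, 133--143.

\bibitem[Hjort and Pollard(1993)]{HP93}
Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes.
Research report, University of Oslo; arXiv:1107.3806.

\bibitem[Kaplan and Meier(1958)]{KM58}
Kaplan, E.~L. and Meier, P. (1958). Nonparametric estimation from incomplete observations.
\emph{J. Amer. Statist. Assoc.} 53, 457--481.

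\bibitem[Lin et al.(1994)]{LFW94}
Lin, D.~Y., Fleming, T.~R. and Wei, L.~J. (1994). Confidence bands for survival curves under
the proportional hazards model. \emph{Biometrika} 81, 73--81.

\bibitem[O'Reilly(1974)]{OR74}
O'Reilly, N.~E. (1974). On the weak convergence of empirical processes in sup-norm metrics.
\emph{Ann. Probab.} 2, 642--651.

\bibitem[Tsiatis(1981)]{Tsi81}
Tsiatis, A.~A. (1981). A large sample study of Cox's regression model.
\emph{Ann. Statist.} 9, 93--108.

\bibitem[van de Geer(1995)]{vdG95}
van de Geer, S. (1995). Exponential inequalities for martingales, with application to
maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

\bibitem[van der Vaart(1998)]{vdV98}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van der Vaart and Wellner(1996)]{vdVW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996).
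\emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Ying(1989)]{Ying89}
Ying, Z. (1989). A note on the asymptotic properties of the product-limit estimator on the
whole line. \emph{Statist. Probab. Lett.} 7, 311--314.

\end{thebibliography}

\end{document}
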